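\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\vdim}{vdim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the Laface-Ugaglia Conjecture for nine base points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fat points, degenerations, Laface-Ugaglia Conjecture, elliptic ruled surface}
\subjclass[2020]{Primary: 14C20. Secondary: 14J26, 14J70}

\begin{abstract}
We consider surfaces of $\PP^3$ of degree $2m+\alpha$ with nine general points of multiplicity $m$. For every $\alpha\ge0$ we prove the Laface-Ugaglia Conjecture for all $m$, with at most one explicit exception. There is no exception if $\alpha\le26$, nor for a set of values of $\alpha$ of density $1/6$. In particular the conjecture holds in every degree if $m\le221$. For nine arbitrary multiplicities we obtain a vanishing theorem and a quadric base locus lemma with optimal constants, and we prove the conjecture when the multiplicities are at most $11$.
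\end{abstract}

\maketitle

\section{Introduction}

Polynomial interpolation asks how many conditions a collection of general fat points imposes on forms of a given degree. In $\PP^3$ the answer is known for up to eight points, and nine points form the first open case.

Let $\LL=\LL_{n,d}(m_1,\dots,m_s)$ be the space of complex forms of degree $d$ on $\PP^n$ with multiplicity at least $m_i$ at $s$ general points. Its \emph{virtual dimension} is
\[
\vdim(\LL)=\binom{n+d}{n}-\sum_{i=1}^s\binom{n+m_i-1}{n},
\]
and $\LL$ is \emph{non-special} if $\dim(\LL)=\max(\vdim(\LL),0)$. All dimensions are affine.

Laface and Ugaglia \cite{LU1,LU2} predicted that, after Cremona reduction, speciality in $\PP^3$ comes only from lines through two base points and from quadrics through nine. De Volder and Laface \cite{DL} proved this for $s\le8$; see \cite{BBCS} for small multiplicities and \cite{Ga} for degrees at least three times the multiplicities. For $s=9$, Brambilla, Dumitrescu and Postinghel \cite{BDP} proved the conjecture for multiplicities at most $8$, and for the homogeneous systems $\LL_{3,2m+\alpha}(m^9)$ with $\alpha\le1$. They also showed that the quadric is a fixed component of such a system when $m>9\alpha$.

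The problem is governed by the plane blown up at ten points, where there has been recent progress. OpenAI proved Nagata's Conjecture and the eventual maximality of multipoint Seshadri constants \cite{O1,O2}. The explicit thresholds of Bruce \cite{Br} and of Laface and Ugaglia \cite{LU3} cover nine points on a quadric. These results are asymptotic: they describe nef classes, and do not give the dimension of the systems close to the boundary of the nef cone.

Our main result, Theorem \ref{main}, treats homogeneous systems of every degree. It proves the conjecture for $\LL_{3,2m+\alpha}(m^9)$ unless
\[
\alpha\ge27\qquad\text{and}\qquad 0<(4+3\sqrt2)\alpha-m<\tfrac89 ,
\]
where the lower bound $0$ can be replaced by $1/9$ if $\alpha$ is odd. Thus at most one $m$ is left for each $\alpha$, and none for a set of $\alpha$ of positive density. For homogeneous systems the bounds $\alpha\le1$ and $m\le8$ of \cite{BDP} become $\alpha\le26$ and $m\le221$. The proof uses no computer.

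For Cremona reduced systems with multiplicities $m_1\ge\dots\ge m_9$, we prove the conjecture under each of the conditions
\[
2d-\sum_{i=1}^4m_i\ge(3\sqrt2-4)(m_9+1),\qquad \sum_{i=1}^9m_i>3\sqrt2\,d,\qquad m_1\le11 .
\]
The first two cases are deduced from the nef classes just mentioned, and the third also uses a theorem of Dumnicki and Jarnicki \cite{DJ}. We do not prove the full conjecture for nine points.

The nef classes leave one homogeneous system undecided for every $\alpha\ge1$. We attack these systems with two degenerations. The first is the toric degeneration of \cite{O1,O2}, in the nodal form explained in \cite{LU3}; what we add is an exact count of lattice points. The second leads to the symmetric square of an elliptic curve and follows Petrakiev \cite{P1,P2}. He places pairs of base points on the elliptic fibres of this surface. We keep one point on each fibre, and use the fibre to transport the conditions to a new point.

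Section \ref{prelim} reduces the conjecture to a statement on the quadric, and Section \ref{arbitrary} deals with arbitrary multiplicities. Section \ref{homog} contains the two degenerations and the main theorem. Section \ref{eleven} treats multiplicities at most $11$.

\section{Preliminaries}\label{prelim}

By semicontinuity we may take the points very general. We identify a linear system with its class $(d;m_1,\dots,m_9)$ on the blow-up of $\PP^3$, and we also use this notation for real classes. For $d,m_i\ge0$ we have $h^1(\LL)=\dim(\LL)-\vdim(\LL)$.

\subsection{The conjecture}
Let $Q=(2;1^9)$ be the strict transform of the quadric through the nine points. For $\LL=(d;m_1,\dots,m_9)$ set
\begin{align*}
c(\LL)&=2d-m_1-m_2-m_3-m_4, & q(\LL)&=(d+1)^2-\sum_i\binom{m_i+1}2,\\
k(\LL)&=\sum_im_i-4d, & \lambda(\LL)&=\sum_{i<j}\binom{m_i+m_j-d+1}3,
\end{align*}
where $\binom a3=0$ for $a<3$. We call $\LL$ \emph{standard} if $d\ge m_1\ge\dots\ge m_9\ge0$ and $c(\LL)\ge0$. The last inequality says that $\LL$ is Cremona reduced. For nine points, \cite[Conjecture 6.3]{LU2} reads as follows.

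\begin{conjecture}[Laface-Ugaglia]\label{LU}
Let $\LL$ be a standard system with $m_9\ge1$.
\begin{enumerate}
\item If $q(\LL)\le0$, then $\dim(\LL)=\dim(\LL-Q)$.
\item If $q(\LL)>0$, then $\dim(\LL)=\vdim(\LL)+\lambda(\LL)$.
\end{enumerate}
\end{conjecture}

\subsection{Linear systems on the quadric}
The surface $Q$ is $\PP^1\times\PP^1$ blown up at nine very general points. We write $\LL_{|Q}$ for the complete system of the restricted class. The canonical class of $Q$ is $K=-Q_{|Q}$, and
\[
K^2=-1,\qquad K\cdot\LL_{|Q}=k(\LL),\qquad h^0(\LL_{|Q})-h^1(\LL_{|Q})=q(\LL).
\]
Projection from the first point identifies $Q$ with the plane blown up at ten very general points, and gives
\begin{equation}\label{plane}
\LL_{|Q}=\LL_{2,2d-m_1}(d-m_1,d-m_1,m_2,\dots,m_9).
\end{equation}

\begin{lemma}\label{nef}
If a standard real class has $d=m_1$ or $m_9=0$, then its restriction to $Q$ is nef. Hence every standard class restricts to $P-sK$, with $P$ nef and $s\ge0$.
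\end{lemma}

\begin{proof}
If $d=m_1$, then \eqref{plane} is the plane class $(d;m_2,\dots,m_9)$ with $d\ge m_2+m_3+m_4$. It is a non-negative combination of the nef plane classes $(1;0)$, $(1;1)$, $(2;1^2)$ and $(3;1^r)$, $3\le r\le8$.

If $m_4=0$, the class comes from the quintic del Pezzo surface. Its degrees on the ten lines are $m_i$ and $d-m_i$, for $i\le3$, and $c$. So it is nef.

Otherwise let $r$, with $4\le r\le8$, be the number of non-zero multiplicities. Subtract $\min(m_r,d-m_1)$ times the class $(2;1^r)$, whose restriction is nef. The remainder is standard, and has either $d=m_1$ or a smaller $r$. We conclude by induction.

For the last assertion, subtract $sQ$ with $s=\min(m_9,d-m_1)$.
\end{proof}

\subsection{Reduction to the quadric}

\begin{lemma}\label{lines}
A standard system satisfies $h^1(\LL)\ge\lambda(\LL)$, with equality if $m_9=0$ or $d=m_1$.
\end{lemma}

\begin{proof}
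For at most three base points, place them at coordinate points and count monomials. Exactly $\binom{m_i+m_j-d+1}3$ monomials are excluded by both the $i$-th and the $j$-th point. None is excluded by three points, because $c\ge0$. So equality holds in this case.

If $m_2+m_3>d$, then $m_1+m_4<d$. Only the first three points contribute to $\lambda$, and adding points does not decrease $h^1$. If $m_2+m_3\le d$, only the pairs $(1,i)$ contribute. By the two-point case, the $i$-th point imposes $\binom{m_i+2}3-\binom{m_1+m_i-d+1}3$ conditions on $\LL_{3,d}(m_1)$. The inequality follows in both cases.

Equality for $m_9=0$ is the main theorem of \cite{DL}. If $d=m_1$, then $\LL$ consists of the cones over the curves of $\LL_{2,d}(m_2,\dots,m_9)$. This is a nef system on a del Pezzo surface. Its dimension is therefore $\binom{d+2}2-\sum_{i\ge2}\binom{m_i+1}2=\vdim(\LL)+\lambda(\LL)$.
\end{proof}

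The next statement follows the restriction method of \cite{DL,BDP}.

\begin{proposition}\label{reduction}
Let $\mathcal F$ be a set of standard systems with $m_9\ge1$. Assume that $\LL-Q\in\mathcal F$ whenever $\LL\in\mathcal F$, $d>m_1$ and $m_9\ge2$. If $\LL_{|Q}$ is non-special for all $\LL\in\mathcal F$, then Conjecture \ref{LU} holds for all $\LL\in\mathcal F$.
\end{proposition}

\begin{proof}
We use the sequence $0\to\LL-Q\to\LL\to\LL_{|Q}\to0$. If $q(\LL)\le0$, then $\LL_{|Q}$ is empty, and (1) follows.

Let $q(\LL)>0$. By Lemma \ref{lines} it suffices to prove $h^1(\LL)\le\lambda(\LL)$, and we may assume $d>m_1$. Then $\LL'=\LL-Q$ is standard and $\lambda(\LL')=\lambda(\LL)$. Moreover $h^1(\LL)\le h^1(\LL')$, since $h^1(\LL_{|Q})=0$. If $m_9=1$, Lemma \ref{lines} concludes the proof. Otherwise we conclude by induction on $m_9$, provided that $q(\LL')>0$.

Since $q(\LL')=q(\LL)+k(\LL)$, this is clear if $k(\LL)\ge0$. If $k(\LL)<0$, write $\LL'_{|Q}=P-sK$ as in Lemma \ref{nef}. Then $K\cdot P+s=k(\LL')<0$, so
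\[
(\LL'_{|Q})^2=P^2-2sK\cdot P-s^2\ge0 .
\]
Now Riemann-Roch gives $q(\LL')>0$.
\end{proof}

Note also that Conjecture \ref{LU} holds for any single system whose restriction $\LL_{|Q}$ is empty, since then $q(\LL)\le0$.

\section{Linear systems with arbitrary multiplicities}\label{arbitrary}

We use two known results. The Seshadri constant of $\OO_{\PP^1\times\PP^1}(1,1)$ at nine very general points is $\sqrt2/3$; this is \cite[Theorem 1]{LU3}, whose threshold here is $r>8$. The Seshadri constant of $\OO_{\PP^2}(1)$ at ten very general points is $1/\sqrt{10}$, by \cite{O1}. Put $\kappa=3\sqrt2-4$ and $\kappa'=\sqrt{10}-3<\kappa$. In view of \eqref{plane}, these results say that
\[
N=(2+\kappa/2;1^9)\qquad\text{and}\qquad N'=(2+\kappa';1+\kappa',1^8)
\]
restrict to nef classes on $Q$.

\begin{proposition}[Quadric base locus lemma]\label{baselocus}
If $m_1+\dots+m_9>3\sqrt2\,d$, then the restriction of $\LL_{3,d}(m_1,\dots,m_9)$ to $Q$ is empty. Hence $Q$ is contained in every member of $\LL_{3,d}(m_1,\dots,m_s)$, for any $s\ge9$.
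\end{proposition}

\begin{proof}
The restriction has degree $3\sqrt2\,d-\sum_{i\le9}m_i<0$ against $N_{|Q}$.
\end{proof}

For $\LL_{3,2m+\alpha}(m^9)$ the hypothesis reads $m>(4+3\sqrt2)\alpha$. It replaces the condition $m>9\alpha$ of \cite[Theorem 4.1]{BDP}.

\begin{theorem}\label{vanishing}
Let $\LL$ be a standard system with $m_9\ge1$ and $c(\LL)\ge(3\sqrt2-4)(m_9+1)$. Then $h^1(\LL_{|Q})=0$, and Conjecture \ref{LU} holds for $\LL$.
\end{theorem}

\begin{proof}
Put $A=m_9+1$ and $B=d-m_1+1$, and define
\[
(x,y)=\begin{cases}
(A,0)&\text{if } B\ge(1+\kappa/2)A,\\
\bigl(2(B-A)/\kappa,\ A-2(B-A)/\kappa\bigr)&\text{if } A\le B<(1+\kappa/2)A,\\
(0,B)&\text{if } B<A.
\end{cases}
\]
Let $M=\LL+Q$ and $M_0=M-xN-yN'$. The last multiplicity of $M_0$ is $A-x-y$, and its degree minus its first multiplicity is $B-(1+\kappa/2)x-y$. Both numbers are non-negative and one of them is zero. Also $c(M_0)\ge c(\LL)-\kappa A\ge0$. Finally
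\[
2B=c(\LL)-(m_1-m_2)+m_3+m_4+2\ge\kappa A-(m_1-m_2)+2A .
\]
If $y>0$, this gives $m_1-m_2\ge\kappa A-2(B-A)\ge\kappa y\ge\kappa'y$. So the multiplicities of $M_0$ are non-increasing, and $M_{0|Q}$ is nef by Lemma \ref{nef}.

Therefore $M_{|Q}=\LL_{|Q}-K$ is nef. Suppose that its square is zero. Since $x+y>0$, it is then orthogonal to $N_{|Q}$ or to $N'_{|Q}$, hence proportional to that class by the Hodge index theorem. This is impossible, as both classes span irrational rays. So $M_{|Q}$ is big, and $h^1(\LL_{|Q})=0$ by Kawamata-Viehweg vanishing.

Subtracting $Q$ preserves $c$ and lowers $m_9$, so Proposition \ref{reduction} applies.
\end{proof}

The constants in both statements are optimal, see Remark \ref{sharp}.

\section{Homogeneous linear systems $\LL_{3,2m+\alpha}(m^9)$}\label{homog}

For integers $m\ge1$ and $\alpha\ge0$ put
\[
\LL(m,\alpha)=\LL_{3,2m+\alpha}(m^9),\qquad \varphi=(4+3\sqrt2)\alpha-m .
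\]
These are all the standard homogeneous systems. Here $k=m-4\alpha$, and
\begin{equation}\label{qhom}
q(\LL(m,\alpha))=9\alpha^2+1-\frac{k(k+1)}2 .
\end{equation}

\begin{theorem}\label{main}
Conjecture \ref{LU} holds for $\LL(m,\alpha)$ in each of the following cases:
\begin{enumerate}
\item $\varphi<0$ or $\varphi>8/9$;
\item $\alpha$ is odd and $\varphi<1/9$;
\item $\alpha\le26$.
\end{enumerate}
In particular it holds whenever $m\ne\lfloor(4+3\sqrt2)\alpha\rfloor$, and whenever $m\le221$. It holds for all $m$ if $\alpha$ lies in a certain set of natural density $1/6$.
\end{theorem}

The results of Section \ref{arbitrary} cover only $\varphi<0$ and $\varphi\ge1$. They are not used in the proof below.

\subsection{A toric degeneration}

Let $V$ be a finite-dimensional space of holomorphic functions on a connected surface. Let $\rho(V)$ be the largest number of conditions imposed on $V$ by nine distinct points of multiplicity $m$. This maximum is attained on a dense open set of configurations. If a basis of $V_\tau$ converges to a basis of $V_0$ locally uniformly, then $\rho(V_\tau)\ge\rho(V_0)$ for small $\tau$. In particular
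\begin{equation}\label{compress}
\rho\Bigl(\bigoplus_xz^xv^{a_x}\CC[v]_{<\ell_x}\Bigr)\ge\rho\Bigl(\bigoplus_xz^x\CC[y]_{<\ell_x}\Bigr)
\end{equation}
for any integers $a_x$. Indeed, put $v=1+\tau y$ and use the basis $z^xv^{a_x}y^r$, $0\le r<\ell_x$. This is the compression of \cite[Section 1.5]{LU3}, and Step 1 below is the nodal move from the same section.

\begin{proposition}\label{toric}
If $\varphi>8/9$, then $h^1(\LL(m,\alpha)_{|Q})=0$. If $\varphi<0$, or if $\alpha$ is odd and $\varphi<1/9$, then $\LL(m,\alpha)_{|Q}$ is empty.
\end{proposition}

\begin{proof}
Let $d=2m+\alpha$, $n=d/2$ and $V=H^0(\PP^1\times\PP^1,\OO(d,d))$. Put $\theta=6\sqrt2-8\in(0,1)$. Then
\begin{equation}\label{identities}
\frac1\theta=1+\frac9{8+\theta},\qquad \frac1{1-\theta}=1+\frac8{8+\theta},\qquad (8+\theta)n-9m=(1-\theta)\varphi .
\end{equation}

\emph{Step 1: passing to monomials.} Take an irreducible curve $\{g=0\}$ of bidegree $(2,2)$ with a node, and local coordinates at the node in which it is given by $\xi\eta=0$. Give $\xi^i\eta^j$ the weight $i/(8-\theta)+j/\theta$. Distinct monomials have distinct weights.

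Write a non-zero $f\in V$ as $g^sf_0$ with $g\nmid f_0$. The orders of $f_0$ along the two branches add up to at most $8(n-s)$. So the lowest monomial of $f_0$ has weight at most $n-s$. The function
\[
\psi(i,j)=\min(i,j)+\frac{\max(i-j,0)}{8-\theta}+\frac{\max(j-i,0)}\theta
\]
is bounded above by the weight, and $\psi(i+s,j+s)=\psi(i,j)+s$. Hence the lowest monomial $\xi^i\eta^j$ of $f$ satisfies $\psi(i,j)\le n$. In terms of $x=i-j$, $r=\min(i,j)$ and $t=n-r$, this says
\begin{equation}\label{triangle}
0\le r\le n,\qquad -\theta t\le x\le(8-\theta)t .
\end{equation}
There are $8t$ values of $x$ for each $t>0$, and one for $t=0$. The total is $(d+1)^2=\dim V$ for either parity of $d$. So all these monomials occur as lowest monomials.

Substitute $(\tau^{1/(8-\theta)}\xi,\tau^{1/\theta}\eta)$ for $(\xi,\eta)$ and let $\tau\to0^+$. Then $V$ degenerates to the span of these monomials. Apply \eqref{compress} with $z=\xi$ and $v=\xi\eta$. We obtain $\rho(V)\ge\rho(W)$, where $W$ is spanned by the monomials $z^xy^r$ satisfying \eqref{triangle}.

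\emph{Step 2: reduction to one variable.} Put $y=z^8v$. Then $z^xy^r=z^{8n-X}v^r$, where the integer $X=8t-x$ ranges over $\theta t\le X\le(8+\theta)t$. For fixed $X\ge0$ the exponents $r$ which occur are consecutive. Let $\ell_X$ be their number, and put $N_j=\#\{X:\ell_X>j\}$.

Apply \eqref{compress} again, and place the nine points generally on the line $y=0$. The conditions now say that the coefficient of $y^j$, which lies in a space of dimension $N_j$, vanishes to order $m-j$ at nine general points of $\CC^*$. In characteristic zero, general multiple points on a curve impose the maximal number of conditions on any linear series. Therefore
\begin{equation}\label{rank}
\rho(V)\ge\sum_{j=0}^{m-1}\min\bigl(N_j,9(m-j)\bigr),\qquad\text{while}\qquad\sum_{j\ge0}N_j=\dim V .
\end{equation}

\emph{Step 3: the count.} Let $t_X$ be the least element of $n+\ZZ$ with $t_X\ge X/(8+\theta)$, and put $e=t_X-X/(8+\theta)\in[0,1)$. Then $\ell_X>j$ if and only if $t_X+j\le\min(n,X/\theta)$, that is,
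\[
X\le(8+\theta)(n-j)\qquad\text{and}\qquad j\le\lfloor X/\theta-t_X\rfloor .
\]
Since $8t_X$ is an integer, \eqref{identities} gives
\[
\lfloor X/\theta-t_X\rfloor=X+8t_X-\lceil9e\rceil=\frac X{1-\theta}+8e-\lceil9e\rceil .
\]
We have $e=0$ only if $X=0$ and $d$ is even. In all other cases $i=\lceil9e\rceil$ lies between $1$ and $9$, and $-(i+8)/9<8e-i\le-i/9$. Thus
\[
\frac X{1-\theta}-\frac{17}9<\lfloor X/\theta-t_X\rfloor\le\frac X{1-\theta}-\frac19 .
\]
Consider the intervals $I_j(\omega)=[(1-\theta)(j+\omega),(8+\theta)(n-j)]$. We have shown that
\[
X\in I_j(8/9)\ \Longrightarrow\ \ell_X>j\ \Longrightarrow\ X\in I_j(\omega_0),
\]
where $\omega_0=1/9$ for odd $d$ and $\omega_0=0$ for even $d$. By \eqref{identities}, the right endpoint of $I_j(\omega)$ minus the left one equals
\[
9(m-j)+(1-\theta)(\varphi-\omega).
\]

If $\varphi>8/9$, it follows that $N_j\ge9(m-j)$ for all $j<m$. By \eqref{rank} the conditions are independent. If $\varphi<\omega_0$, then $N_j\le9(m-j)$ for $j<m$ and $N_j=0$ for $j\ge m$. By \eqref{rank} we get $\rho(V)=\dim V$, so the system is empty.
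\end{proof}

\subsection{Degeneration to an elliptic ruled surface}

In this subsection the multiplicities of $\LL=\LL_{3,d}(m_1,\dots,m_9)$ are arbitrary. Put
\[
k=k(\LL),\qquad d'=d-4k-2,\qquad \delta_i=2k-m_i .
\]
Let $(E,0)$ be an elliptic curve. The \emph{sum} of the line bundle $\OO_E(\sum a_i[x_i])$ is the point $\sum a_ix_i\in E$. A line bundle is determined by its degree and its sum.

Choose $h,u_1,\dots,u_9\in E$ such that
\begin{equation}\label{choice}
2h=\sum_iu_i,\quad 2u_i\ne0,\quad u_i\ne\pm u_l\ \ (i\ne l),\quad \gamma:=\sum_i(d-2m_i)u_i\ne0 .
\end{equation}
Let $H$ be the line bundle of degree $4$ and sum $h$. For $j\ge0$ set
\[
\epsilon_{ij}=\begin{cases}1&\text{if }\gamma=ju_i,\\-1&\text{if }\gamma=(j+1)u_i,\\0&\text{otherwise,}\end{cases}
\]
and define
\[
a_{ij}=\max(0,\delta_i-j+\epsilon_{ij}),\qquad G_j=H^{d'-2j}\Bigl(-\sum_ia_{ij}[-u_i]\Bigr).
\]

\begin{proposition}\label{elliptic}
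For every choice satisfying \eqref{choice},
\[
h^0(\LL_{|Q})\le\sum_{0\le j\le d'/2}h^0(E,G_j).
\]
\end{proposition}

The first two steps of the proof adapt \cite[Sections 4 and 5]{P2} to the quadric.

\begin{proof}
\emph{Step 1: the normal cone.} The bundle $H$ embeds $E$ as a curve $\{g=0\}$ of bidegree $(2,2)$ on a smooth quadric. In the total space of $\OO(2,2)$, with fibre coordinate $y$, consider the smooth family of surfaces $g=\tau y$. Its fibre is the quadric for $\tau\ne0$, and the total space $T$ of $H^2$ for $\tau=0$.

Let $n=\lfloor d/2\rfloor$. For $0\le l\le n$, lift a basis of $H^0(E,H^{d-2l})$ to the quadric and multiply it by $y^l$. These sections restrict to a basis of $H^0(\OO(d,d))$ for $\tau\ne0$. For $\tau=0$ they give a basis of $V_0=\bigoplus_lH^0(E,H^{d-2l})y^l$. By semicontinuity, $h^0(\LL_{|Q})$ is at most the dimension of the subspace of $V_0$ with multiplicities $m_i$ at any nine distinct points of $T$.

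\emph{Step 2: the symmetric square.} Let $R=\operatorname{Sym}^2E$, ruled by $\pi\{x,x'\}=x+x'$. The section $\sigma=\{\{0,x\}:x\in E\}\cong E$ has normal bundle $\OO_E([0])$. Let $Y$ be the blow-up of $R$ at the points $\{0,u_i\}$, with exceptional curves $E_i$. The strict transform $C=\sigma-\sum E_i$ has normal bundle $H^{-2}$.

Contract the nine $(-1)$-curves $\pi^*[u_i]-E_i$, which are disjoint from $C$. In the resulting ruled surface the complement of $C$ is a torsor under $H^2$. It is isomorphic to $T$, because $H^1(E,H^2)=0$. We apply Step 1 to the images of the contracted curves. This gives $h^0(\LL_{|Q})\le h^0(Y,D)$, where
\[
D=nC+\pi^*H^d-\sum_im_i(\pi^*[u_i]-E_i).
\]
Let $B=H^d(-\sum m_i[u_i])$. Its degree is $-k$, and twice its sum is $\gamma$. For $j\in\ZZ$ put
\[
D_j=(2k+1+j)\sigma+\pi^*B-\sum_i(\delta_i+1+j)E_i .
\]
Then
\begin{equation}\label{filtration}
D=D_{\lfloor d'/2\rfloor},\qquad D_j-C=D_{j-1},\qquad D_{j|C}=H^{d'-2j}.
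\end{equation}

\emph{Step 3: the elliptic fibres.} For $2u\ne0$, the map $x\mapsto\{x,x+u\}$ embeds $E$ as a curve $F_u\subset R$ with trivial normal bundle. This curve meets $\sigma$ transversally at $x=0$ and $x=-u$, and $\pi$ restricts to $x\mapsto2x+u$ on it. Hence $(2k+1+j)\sigma+\pi^*B$ has degree $2(j+1)$ and sum $\gamma-(j+1)u$ on $F_u$. The curves $F_u$ cover a dense subset of $R$, and $\gamma\ne0$. Therefore $H^0(Y,D_j)=0$ for $j\le-1$.

Let $F_i\subset Y$ be the strict transform of $F_{u_i}$. Its normal bundle is $\OO_E(-[0])$. It meets $C$ only at $\{0,-u_i\}$, which is the point $-u_i$ on both curves. On $F_i$ the bundle $D_j-aF_i$ has
\[
\text{degree } j+1-\delta_i+a\qquad\text{and}\qquad\text{sum } \gamma-(j+1)u_i .
\]
Suppose that a non-zero section of $D_j$ vanishes to order exactly $a$ along $F_i$. Then this bundle has a non-zero section. So $a\ge\delta_i-j-1$, and equality forces $\gamma=(j+1)u_i$. If $a=\delta_i-j$ and $\gamma=ju_i$, the bundle is $\OO_E([-u_i])$, and its section vanishes at $F_i\cap C$.

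In every case the restriction of the given section to $C$ vanishes at $-u_i$ to order at least $a_{ij}$. By \eqref{filtration}, $h^0(D_j)\le h^0(D_{j-1})+h^0(G_j)$ for all $j\ge0$. Summing these inequalities concludes the proof.
\end{proof}

\subsection{Classification of homogeneous linear systems}

\begin{lemma}\label{small}
If $\alpha\le26$, then $\LL(m,\alpha)_{|Q}$ is non-special for all $m\ge1$.
\end{lemma}

\begin{proof}
By Proposition \ref{toric} we may assume $\alpha\ge1$ and $m=\lfloor(4+3\sqrt2)\alpha\rfloor$. All the $\delta_i$ are equal to $\delta=m-8\alpha=\lfloor(3\sqrt2-4)\alpha\rfloor$. In our range $0<\alpha/4-(3\sqrt2-4)\alpha<1/4$. Thus
\[
\alpha=4\delta+2+\beta\qquad\text{with }\beta\in\{-1,0,1,2\}.
\]
We have $d'=2\delta+\beta$ and $\gamma=2\alpha h$, and \eqref{qhom} becomes
\[
q=(\beta+1)^2+\sum_{l=1}^\delta(4\beta-l).
\]
If all $\epsilon_{ij}$ vanish, then $\deg G_j=4\beta-(\delta-j)$ for $j\le\delta$, and $G_j=H^{\beta-2(j-\delta)}$ for $j\ge\delta$. This happens for very general $u_i$. We apply Proposition \ref{elliptic} in four cases.

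\emph{Case $\beta=-1$.} Take the $u_i$ very general. Every $G_j$ with $j\le d'/2$ has negative degree, so the system is empty.

\emph{Case $\beta\ge0$ and $\delta\le4\beta$.} Take the $u_i$ very general. The terms with $j\ge\delta$ add up to $(\beta+1)^2$. For $j<\delta$ we have $h^0(G_j)=\deg G_j$: the degree is zero only if $j=0$ and $\delta=4\beta$, and then the sum is $(d'+2\delta)h\ne0$. Hence $h^0\le q$.

\emph{Case $\beta=0$ and $\delta\ge1$.} Take $h,u_2,\dots,u_8$ linearly independent over $\ZZ$. Choose $u_1$ with $\delta u_1=2\alpha h$, and let \eqref{choice} determine $u_9$. The only non-zero $\epsilon_{ij}$ are $\epsilon_{1,\delta}=1$ and $\epsilon_{1,\delta-1}=-1$. So the bundles $G_0,\dots,G_\delta$ have negative degree, except for $G_{\delta-1}$, which has degree $0$ and sum $4h-u_1$. This sum is non-zero, as $4\delta\ne2\alpha$. The system is empty.

\emph{Case $\beta=1$ and $\delta=5$.} This is the only case left. Here $\alpha=23$ and $q=9$. Take $h,u_3,\dots,u_8$ independent, $u_1=46h$ and $u_2=23h$. The non-zero $\epsilon_{ij}$ are $\epsilon_{11}=\epsilon_{22}=1$ and $\epsilon_{10}=\epsilon_{21}=-1$. The bundles $G_0,\dots,G_5$ have degrees $0,0,0,2,3,4$. The first three have sums $-25h$, $40h$ and $36h$, so they have no sections. Hence $h^0\le9$.
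\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Subtracting $Q$ preserves $\alpha$ and increases $\varphi$ by one. So Proposition \ref{reduction} applies to the systems with $\varphi>8/9$, by Proposition \ref{toric}, and to those with $\alpha\le26$, by Lemma \ref{small}. In the other cases listed, the restriction to $Q$ is empty by Proposition \ref{toric}.

A system which is not covered has $\alpha\ge27$ and $m=\lfloor(4+3\sqrt2)\alpha\rfloor\ge222$. For this $m$, the number $\varphi$ is the fractional part of $3\sqrt2\,\alpha$. By Weyl's equidistribution theorem, the $\alpha$ for which it satisfies (1) or (2) have density $1/9+1/18=1/6$.
\end{proof}

\begin{corollary}\label{formula}
Let $\alpha\ge1$ be such that Theorem \ref{main} covers every $m$, for instance $\alpha\le26$. Let $k_0$ be the largest integer with $k_0(k_0+1)\le18\alpha^2$, and put $m_0=4\alpha+k_0$. Then
\begin{itemize}
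\item $\dim(\LL(m,\alpha))=\vdim(\LL(m,\alpha))$ for $m\le m_0$;
\item $\dim(\LL(m,\alpha))=\vdim(\LL(m_0,\alpha))$ for $m\ge m_0$;
\item $Q$ has multiplicity exactly $m-m_0$ in the base locus for $m\ge m_0$.
\end{itemize}
\end{corollary}

\begin{proof}
We have $\lambda=0$, and by \eqref{qhom} we have $q>0$ if and only if $m\le m_0$. This gives the dimensions. For $m=m_0$ we get $\dim(\LL)-\dim(\LL-Q)=q>0$, so $Q$ is not a fixed component of $\LL(m_0,\alpha)$.
\end{proof}

For $\alpha=1$ we recover the values $m_0=7$ and $60$ found in \cite{BDP}. For $\alpha=2$ and $\alpha=3$ we get $m_0=16$ and $m_0=24$, with stable dimensions $426$ and $1404$.

\begin{remark}\label{sharp}
Let $\alpha\to\infty$. For $m=\lceil(4+3\sqrt2)\alpha\rceil$ we have $q<0$ by \eqref{qhom}, so $h^1(\LL_{|Q})\ne0$, while $c/(m+1)\to3\sqrt2-4$. For $m=\lfloor(4+3\sqrt2)\alpha\rfloor-1$ we have $q>0$, so $Q$ is not a fixed component by Theorem \ref{main}, while $9m/d\to3\sqrt2$. Hence the constants in Theorem \ref{vanishing} and Proposition \ref{baselocus} cannot be lowered.
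\end{remark}

\section{Proof of the conjecture for multiplicities bounded by $11$}\label{eleven}

Dumnicki and Jarnicki \cite{DJ} proved, with the help of a computer, that a special plane system with general base points of multiplicity at most $11$ has degree at most $-2$ on some $(-1)$-curve. This does not apply directly to \eqref{plane}, where $d-m_1$ may be large. The previous sections supply the missing cases.

\begin{theorem}\label{bounded}
Conjecture \ref{LU} holds for every standard system with $m_1\le11$.
\end{theorem}

\begin{proof}
By Proposition \ref{reduction} it suffices to show that $\LL_{|Q}$ is non-special. By Lemma \ref{nef} it has non-negative degree on every $(-1)$-curve. So it is non-special if $d-m_1\le11$, by \eqref{plane} and \cite{DJ}. If $c(\LL)\ge3$, then Theorem \ref{vanishing} applies, because $12(3\sqrt2-4)<3$.

In the remaining case
\[
24\le2(d-m_1)=c(\LL)-(m_1-m_2)+m_3+m_4\le24,
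\]
so $d=23$ and $m_1=\dots=m_4=11$. If $\sum m_i\ge98>69\sqrt2$, then $\LL_{|Q}$ is empty by Proposition \ref{baselocus}. Otherwise the multiplicities are bounded termwise by $(11^8,9)$ or by $(11^7,10^2)$. Lowering multiplicities preserves the vanishing of $h^1$, so it is enough to treat these two systems.

They have $q=3$ and $q=4$ respectively, and both have $k=5$ and $d'=1$. Apply Proposition \ref{elliptic} with very general $u_i$. The only term is $G_0=H(-[-u_9])$ in the first case and $G_0=H$ in the second. So $h^0\le q$, and $h^1=0$ in both cases.
\end{proof}

\subsection{Future directions}
The smallest homogeneous system left open is $\LL_{3,471}(222^9)$. For it the conjecture predicts that the restriction to $Q$ has dimension $7$.

Proposition \ref{elliptic} compares $(d;m_1,\dots,m_9)$ with $(d';\delta_1,\dots,\delta_9)$. For the undecided homogeneous systems, the second class has the same $q$ and is asymptotically $17+12\sqrt2$ times smaller. We cannot iterate the comparison, because the new points lie on an anticanonical curve. If they could be taken in general position, the remaining homogeneous cases would follow by descent.

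\begin{thebibliography}{99}

\bibitem{BBCS} E. Ballico, M. C. Brambilla, F. Caruso, M. Sala, \emph{Postulation of general quintuple fat point schemes in $\PP^3$}, arXiv:1103.5317.

\bibitem{BDP} M. C. Brambilla, O. Dumitrescu, E. Postinghel, \emph{On linear systems of $\PP^3$ with nine base points}, arXiv:1410.8065.

\bibitem{Br} J. Bruce, \emph{A tropical viewpoint on the Nagata--Biran--Szemberg conjecture}, arXiv:2610.41931.

\bibitem{DL} C. De Volder, A. Laface, \emph{On linear systems of $\PP^3$ through multiple points}, arXiv:math/0311447.

\bibitem{DJ} M. Dumnicki, W. Jarnicki, \emph{New effective bounds on the dimension of a linear system in $\PP^2$}, arXiv:math/0505183.

\bibitem{Ga} F. Galuppi, \emph{Collisions of fat points and applications to interpolation theory}, arXiv:1803.02746.

\bibitem{LU1} A. Laface, L. Ugaglia, \emph{On a class of special linear systems of $\PP^3$}, arXiv:math/0311445.

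\bibitem{LU2} A. Laface, L. Ugaglia, \emph{Standard classes on the blow-up of $\PP^n$ at points in very general position}, arXiv:1004.4010.

\bibitem{LU3} A. Laface, L. Ugaglia, \emph{Maximal multipoint Seshadri constants and non-polyhedral nef cones}, arXiv:2612.07738.

\bibitem{O1} OpenAI, \emph{Nagata's conjecture for plane curves}, preprint, September 2026, github.com/openai/math.

\bibitem{O2} OpenAI, \emph{Maximal Seshadri constants on arbitrary polarized surfaces}, preprint, September 2026, github.com/openai/math.

\bibitem{P1} I. Petrakiev, \emph{Multiple points in $\PP^2$ and degenerations to elliptic curves}, arXiv:math/0403464.

\bibitem{P2} I. Petrakiev, \emph{Homogeneous interpolation and some continued fractions}, arXiv:1211.6380.

\end{thebibliography}

\end{document}
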